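# Extrapolation from scalar weights to matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that scalar Muckenhoupt-weighted inequalities imply their matrix-weighted versions, for every Muckenhoupt basis with the reverse Hölder property. This includes the multi-parameter and Zygmund bases. The theorem requires no operator, and it covers off-diagonal and $A_\infty$ inequalities. We solve two problems of Cruz-Uribe and Şirin: the Zygmund basis is a matrix Muckenhoupt basis, and off-diagonal matrix extrapolation reaches the whole class $\mathcal A_{p,q}$.

## 1. Introduction

Suppose an inequality holds for all scalar Muckenhoupt weights. Must it hold for matrix weights?

### Previous results

Matrix-weighted estimates were first proved operator by operator, beginning with the Hilbert transform [TV, Vo] and Calderón–Zygmund operators [G, NPTV]. Multi-parameter results are in [DKPS, Vu, BCHYY], and recent off-diagonal results are in [CLM]. The extrapolation theorem of Bownik and Cruz-Uribe [BC] changes the exponent, but its hypothesis is already a matrix-weighted inequality.

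The best general result I know is due to Laukkarinen and Lorist [LL]. They prove that sparse domination implies convex body domination. They announce as a consequence that a linear operator satisfying all scalar $A_p$ estimates satisfies all matrix $A_p$ estimates. Their result concerns cubes and uses stopping times and sparse forms. This machinery is one-parameter in nature: already the strong maximal function has no $(1,1)$ sparse bound by rectangles [BCOR].

For general bases, Cruz-Uribe and Şirin [CS] extended Vuorinen's theorem [Vu] and bounded the Christ–Goldberg maximal operator for all product bases. They posed the following problems in their introduction.

1. Prove that the Christ–Goldberg operator of the Zygmund basis is bounded.
2. Decide whether off-diagonal matrix extrapolation holds for all $W\in\mathcal A_{p,q}$. Their theorem requires a stronger condition on a power of $W$.

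### Definitions

A *basis* $\mathcal B$ is a family of nonempty bounded open subsets of $\mathbb R^n$. Functions are defined on $X=\bigcup\mathcal B$. Write
$$\langle f\rangle_{a,B}=\Big(\frac1{|B|}\int_B|f|^a\Big)^{1/a},\qquad M_af(x)=\sup_{x\in B\in\mathcal B}\langle f\rangle_{a,B},\qquad M=M_1,$$
with the essential supremum when $a=\infty$. The scalar classes $A_t$ are taken with respect to $\mathcal B$.

Call $\mathcal B$ *regular* if, for all $1<t<\infty$ and $K\ge1$, there are $C,\delta>0$ such that every $w$ with $[w]_{A_t}\le K$ satisfies

- **(M)** $\|M\|_{L^t(w)\to L^t(w)}\le C$;
- **(RH)** $\langle w\rangle_{1+\delta,B}\le C\langle w\rangle_{1,B}$ for all $B\in\mathcal B$.

Cubes and products of cubes form regular bases. So does the *Zygmund basis* of axis-parallel boxes in $\mathbb R^3$ with sides $s,t,st$ (Lemma 1).

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $\mathcal P$ be the set of positive definite $d\times d$ matrices over $\mathbb F$. A *matrix weight* is a measurable map $W:X\to\mathcal P$. It acts as a multiplier, so the weighted norm is $\|Wf\|_p$. For $0<r<\infty$ and $r\le q\le\infty$, put $1/b=1/r-1/q$ and
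$$[W]_{q,r}=\sup_{B\in\mathcal B}\Big\langle x\mapsto\big\langle\|W(x)W(\cdot)^{-1}\|\big\rangle_{b,B}\Big\rangle_{q,B}.\tag{1}$$
For a scalar weight, $[u]_{q,r}=\sup_B\langle u\rangle_{q,B}\langle u^{-1}\rangle_{b,B}$. If $1<p\le q<\infty$ and $1/r=1-1/p+1/q$, then $b=p'$, and (1) is the characteristic of the matrix class $\mathcal A_{p,q}$. In particular, $[W]_{p,1}$ defines the matrix Muckenhoupt class $\mathcal A_p$.

A *seminorm field* is a jointly measurable $F:X\times\mathbb F^d\to[0,\infty]$ such that each $F(x,\cdot)$ is subadditive and absolutely homogeneous, with $0\cdot\infty=0$. One should think of it as the support function of a convex body depending on $x$. Put
$$F_e(x)=F(x,e),\qquad |WF|(x)=\sup_{|\xi|=1}F(x,W(x)\xi).$$
If $F(x,e)=|f(x)\cdot\bar e|$ for a vector function $f$, then $|WF|=|Wf|$. Maximal functions and square functions of $f\cdot\bar e$ give further examples.

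### Results

**Theorem A.** *Let $\mathcal B$ be regular. Let $0<r<q<\infty$, $r\le q_0\le\infty$ and $\gamma\ge0$, and put*
$$1/p=1/q+\gamma,\qquad 1/p_0=1/q_0+\gamma.$$
*For each $d$ and $K$ there is a constant $C$, depending only on these data, with the following property. Suppose that seminorm fields $F,G$ satisfy*
$$\|uG_e\|_{q_0}\le\|uF_e\|_{p_0}\tag{2}$$
*for every unit vector $e$ and every scalar weight $u$ with $[u]_{q_0,r}\le C$. Then every matrix weight with $[W]_{q,r}\le K$ satisfies*
$$\big\||WG|\big\|_q\le C\big\||WF|\big\|_p.$$

If (2) holds with a factor $\phi([u]_{q_0,r})$, where $\phi$ is increasing, then the conclusion holds with constant $C\phi(C)$.

**Theorem B.** *Let $\mathcal B$ be regular, $1<p<\infty$ and $[W]_{p,1}\le K$. The Christ–Goldberg operator*
$$M_Wf(x)=\sup_{x\in B\in\mathcal B}\frac1{|B|}\int_B|W(x)W(y)^{-1}f(y)|\,dy$$
*is bounded on $L^p$, with norm at most $C(\mathcal B,d,p,K)$. In particular, this holds for the Zygmund basis.*

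This solves the first problem. Theorem A has the following consequences.

**Corollary 1 (operators).** *Let $\mathcal B$ be regular and $1<p_0<\infty$. Let $T$ be a linear map on a vector space $\mathcal D$ of measurable functions. Suppose that, for some increasing $\phi$,*
$$\|Tf\|_{L^{p_0}(w)}\le\phi([w]_{A_{p_0}})\|f\|_{L^{p_0}(w)}\qquad(f\in\mathcal D,\ w\in A_{p_0}).$$
*Then, with $T$ acting componentwise, $\|WTf\|_p\lesssim\|Wf\|_p$ for all $d$, $1<p<\infty$, $W\in\mathcal A_p$ and $f\in\mathcal D^d$. The same holds if $T$ acts between spaces of strongly measurable Banach-valued functions.*

**Corollary 2 (the second problem).** *Let $\mathcal B$ be regular, $1\le p_0\le q_0\le\infty$, $\gamma=1/p_0-1/q_0<1$ and $r=1/(1-\gamma)$. Suppose that $f,g:X\to\mathbb F^d$ satisfy, for some increasing $\phi$,*
$$\|W_0g\|_{q_0}\le\phi\big([W_0^r]_{\mathcal A_{q_0/r}}\big)\|W_0f\|_{p_0}\qquad\text{whenever }W_0^r\in\mathcal A_{q_0/r}.$$
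*Then $\|Wg\|_q\lesssim\|Wf\|_p$ whenever $1<p\le q<\infty$, $1/p-1/q=\gamma$ and $W\in\mathcal A_{p,q}$.*

The hypothesis here, including the endpoint classes, is that of [CS]. Their conclusion requires $W^r\in\mathcal A_{q/r}$.

For cubes and $0<p<\infty$, Volberg's $A_{p,\infty}$ condition [Vo] reads, in our normalization,
$$\sup_B\exp\Big(\frac1{|B|}\int_B\log\big\langle\|W(\cdot)W(y)^{-1}\|\big\rangle_{p,B}\,dy\Big)<\infty.\tag{3}$$

**Corollary 3 ($A_\infty$ extrapolation).** *Let $\mathcal B$ be the basis of cubes and $0<p_0<\infty$. Suppose that for every $1<t<\infty$ there is an increasing $\phi_t$ such that the seminorm fields $F,G$ satisfy*
$$\|G_e\|_{L^{p_0}(w)}\le\phi_t([w]_{A_t})\|F_e\|_{L^{p_0}(w)}\qquad(|e|=1,\ w\in A_t).$$
*Then $\||WG|\|_p\lesssim\||WF|\|_p$ for all $0<p<\infty$ and all $W$ satisfying (3).*

For cubes and scalar-valued operators, Corollary 1 is the result announced in [LL]. For cubes and product bases, Theorem B is known [G, Vu, CS]. To my knowledge, Theorem A, Corollary 1 for other bases, Corollary 3 and the solutions of the two problems are new.

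### Method

The starting point is an idea of Chen, Yang, Yuan and Zeng [CYYZ], who use it to decompose matrix-weighted Hardy spaces into atoms. They keep directional information in convex-body-valued functions, so that the weight acts last. They also replace the numerical levels $2^j$ of a level-set argument by reducing matrices.

Their level sets are organized by a Whitney stopping time, which a general basis lacks. We instead round the reducing matrices to a fixed net in $\mathcal P$. The resulting matrix-indexed level sets have bounded overlap, and each is controlled by a scalar weight. This proves a strengthened form of Theorem B.

We then write $|WF|$, up to constants, as an $L^Q$ average over directions of scalar-weighted quantities. For large $Q$, the strengthening absorbs the Jacobian in this formula. The use of a Christ–Goldberg operator in the Rubio de Francia iteration follows [BC].

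## 2. Scalar preliminaries

Implicit constants may depend on $\mathcal B$, $d$, the exponents and $K$.

**Lemma 1.** *Cubes, products of cubes and Zygmund boxes form regular bases.*

*Proof.* Property (M) is classical for cubes and products of cubes [GR, Chapter IV]. For the Zygmund basis it is R. Fefferman's theorem [F]; see also [FP].

We recall the standard proof of (RH). Up to a null set, each $B$ is a disjoint union of $m$ congruent members of $\mathcal B$ with at most half its diameter. Take $m=2^n$ in the first two cases. In the third, take $m=16$ and sides $s/2,t/2,st/4$. Iterating gives a tree of subsets of $B$.

Let $[w]_{A_t}\le K$ and normalize $\langle w\rangle_{1,B}=1$. For $j\ge0$, let $\Omega_j$ be the union of the maximal tree sets $R$ with $\langle w\rangle_{1,R}>(2m)^j$. Such an $R$ has $\langle w\rangle_{1,R}\le m(2m)^j$, so $|R\cap\Omega_{j+1}|\le|R|/2$. The $A_t$ condition gives $w(R\setminus\Omega_{j+1})\ge2^{-t}K^{-1}w(R)$. Hence
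$$w(\Omega_j)\le(1-2^{-t}K^{-1})^j|B|.$$
By martingale convergence, $w\le(2m)^j$ almost everywhere on $B\setminus\Omega_j$. For small $\delta$, therefore,
$$\int_Bw^{1+\delta}\le|B|+\sum_{j\ge0}(2m)^{(j+1)\delta}w(\Omega_j)\lesssim|B|.\qquad\square$$

For $r<q<\infty$, the definitions give
$$[u^q]_{A_{q/r}}=[u]_{q,r}^q,\qquad[u^{-b}]_{A_{b/r}}=[u]_{q,r}^b.\tag{4}$$
If $q_1,q_2\in[r,\infty]$, $0\le\theta\le1$ and $1/q=(1-\theta)/q_1+\theta/q_2$, Hölder's inequality gives
$$[u_1^{1-\theta}u_2^\theta]_{q,r}\le[u_1]_{q_1,r}^{1-\theta}[u_2]_{q_2,r}^\theta.\tag{5}$$

We use Rubio de Francia's iteration in the following form. Let $\kappa\ge0$, and suppose that
$$\mathcal S\psi(x)=\sup_{B\ni x}\langle\kappa(x,\cdot)\psi\rangle_{r,B}$$
has norm at most $\Lambda$ on $L^a$, where $r<a<\infty$. For $0\le\psi\in L^a$, define $h$ by $h^r=\sum_{j\ge0}(2\Lambda^r)^{-j}(\mathcal S^j\psi)^r$. Countable subadditivity and the triangle inequality in $L^{a/r}$ give
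$$h\ge\psi,\qquad\|h\|_a\le2^{1/r}\|\psi\|_a,\qquad\mathcal Sh\le2^{1/r}\Lambda h.\tag{6}$$

The next lemma is one direction of scalar off-diagonal extrapolation [HMS, CMP]. We include the proof to cover our range of exponents.

**Lemma 2.** *Assume (M). Let $r\le q_0<Q<\infty$, $1/p_0=1/q_0+\gamma$ and $1/P=1/Q+\gamma$. For every $K$ there is $C$ with the following property. If $f,g:X\to[0,\infty]$ satisfy $\|ug\|_{q_0}\le\|uf\|_{p_0}$ whenever $[u]_{q_0,r}\le C$, then $\|vg\|_Q\le C\|vf\|_P$ whenever $[v]_{Q,r}\le K$.*

*Proof.* By truncating $g$ and rescaling both functions, we may assume $\|vg\|_Q=1$. Put $1/a=1/r-1/Q$. By (4) and (M), the operator $\psi\mapsto v^{-1}M_r(v\psi)$ is bounded on $L^a$.

Apply (6) to a strictly positive $\psi\ge(vg)^{Q/a}$ with $\|\psi\|_a\le2$. We obtain $h\ge\psi$ with $\|h\|_a\lesssim1$ and $M_r(vh)\lesssim vh$. The last estimate says that $[vh]_{r,r}\lesssim1$.

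Define $\theta\in(0,1]$ by
$$1/q_0=(1-\theta)/Q+\theta/r=1/Q+\theta/a.$$
By (5), $u=vh^\theta$ satisfies $[u]_{q_0,r}\lesssim1$. Also $ug\ge(vg)^{Q/q_0}$ and $1/p_0=1/P+\theta/a$. Thus
$$1\le\|ug\|_{q_0}\le\|uf\|_{p_0}\le\|vf\|_P\|h\|_a^\theta\lesssim\|vf\|_P.\qquad\square$$

## 3. Level sets indexed by matrices

In this section $\mathcal B$ is regular, $0<r<q<\infty$, $1/b=1/r-1/q$ and $[W]_{q,r}\le K$. For $A,A'\in\mathcal P$ and $\varepsilon\ge0$, put
$$k_\varepsilon(A,A')=\|AA'^{-1}\|^{1+\varepsilon}\|A'A^{-1}\|^\varepsilon.$$
This is nondecreasing in $\varepsilon$, because $\|AA'^{-1}\|\|A'A^{-1}\|\ge1$. It is also submultiplicative:
$$k_\varepsilon(A,A'')\le k_\varepsilon(A,A')\,k_\varepsilon(A',A'').\tag{7}$$

**Lemma 3.** *There are $\varepsilon>0$ and $c>b$, depending only on $\mathcal B,d,q,r,K$, and matrices $A_B\in\mathcal P$, such that*
$$\langle k_\varepsilon(W,A_B)\rangle_{q,B}\lesssim1,\qquad\langle k_\varepsilon(A_B,W)\rangle_{c,B}\lesssim1\qquad(B\in\mathcal B).\tag{8}$$

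*Proof.* Finiteness of (1) gives $\|W^{-1}\|\in L^b(B)$. Hence there is a reducing matrix $A_B^{-1}\in\mathcal P$ with
$$|A_B^{-1}\xi|\approx\langle|W^{-1}\xi|\rangle_{b,B}\qquad(\xi\in\mathbb F^d),$$
where the constants depend only on $d$ and $b$. See [G], and [FR] for $b\le1$. Summing over columns and taking adjoints gives
$$\|AA_B^{-1}\|\approx\langle\|AW^{-1}\|\rangle_{b,B}\qquad(A\in\mathcal P).$$
Fix $B$, and define $\alpha=\|WA_B^{-1}\|$ and $\beta=\|A_BW^{-1}\|$ on all of $X$. The choices $A=W(x)$ and $A=A_B$ give $\langle\alpha\rangle_{q,B}\lesssim1$ and $\langle\beta\rangle_{b,B}\lesssim1$.

Both $u=\alpha$ and $u=1/\beta$ satisfy $u(x)/u(y)\le\|W(x)W(y)^{-1}\|$, so both have $[u]_{q,r}\le K$. By (4), property (RH) applies to $\alpha^q$ and $\beta^b$. Thus, for some $\delta>0$ independent of $B$,
$$\langle\alpha\rangle_{q(1+\delta),B}+\langle\beta\rangle_{b(1+\delta),B}\lesssim1.$$
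Choose $\varepsilon$ so small that
$$\frac{1+\varepsilon}{q(1+\delta)}+\frac{\varepsilon}{b(1+\delta)}\le\frac1q,\qquad\frac1c:=\frac{1+\varepsilon}{b(1+\delta)}+\frac{\varepsilon}{q(1+\delta)}<\frac1b.$$
Hölder's inequality, applied to $\alpha^{1+\varepsilon}\beta^\varepsilon$ and $\beta^{1+\varepsilon}\alpha^\varepsilon$, proves (8). $\square$

Fix this $\varepsilon$ and write $k=k_\varepsilon$. Call a scalar weight $u$ *subordinate* if
$$u(x)\le k(W(x),W(y))\,u(y)\qquad(x,y\in X).$$
In that case $u(x)/u(y)\le k(W(x),A_B)\,k(A_B,W(y))$ by (7). So (8) gives
$$[u]_{q,r}\lesssim1\quad\text{uniformly over all subordinate }u.\tag{9}$$

Next we choose the levels. Put $\Delta(A,A')=\max(\|AA'^{-1}\|,\|A'A^{-1}\|)$. Let $Z\subset\mathcal P$ be a maximal set whose distinct points satisfy $\Delta(z,z')\ge2$.

**Lemma 4.** *For every $A\in\mathcal P$, some $z\in Z$ has $\Delta(A,z)\le2$. For every $L\ge1$, the number of $z\in Z$ with $\Delta(A,z)\le L$ is bounded in terms of $d$ and $L$ alone.*

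*Proof.* The first assertion follows from maximality. For the second, associate to each such $z$ the matrix $g=zA^{-1}$, so that $\|g\|,\|g^{-1}\|\le L$. For two distinct such points we have $zz'^{-1}=gg'^{-1}$, and therefore
$$2\le\Delta(z,z')\le1+L\|g-g'\|.$$
So these matrices form a $1/L$-separated subset of a ball of radius $L$ in a finite-dimensional normed space. $\square$

**Proposition 5.** *The operator*
$$\mathcal Nf(x)=\sup_{B\ni x}\big\langle k(W(x),W(\cdot))\,f\big\rangle_{r,B}$$
*satisfies $\|\mathcal Nf\|_q\lesssim\|f\|_q$.*

*Proof.* The function $(x,A)\mapsto\sup_{B\ni x}\langle k(A,W)f\rangle_{r,B}$ is lower semicontinuous, so $\mathcal Nf$ is measurable.

For each $B$, choose $z_B\in Z$ with $\Delta(A_B,z_B)\le2$. By (7), the estimates (8) also hold with $z_B$ in place of $A_B$. Define the level sets
$$E_z=\{x:\Delta(W(x),z)\le L\}\qquad(z\in Z).$$
We have $\Delta(W,z)\le\max(k(W,z),k(z,W))$. By Chebyshev's inequality and Lemma 4, we can therefore fix $L\lesssim1$ so that
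$$|B\cap E_{z_B}|\ge\tfrac12|B|\quad(B\in\mathcal B),\qquad\sum_{z\in Z}\mathbf 1_{E_z}\lesssim1.\tag{10}$$

Define $s$ by $1/s=1/r-1/c$. Since $c>b$, we have $s<q$. By (M) with $w=1$, the function $g=M_sf$ satisfies $\|g\|_q\lesssim\|f\|_q$.

Put $\omega_z=k(W,z)$. This weight is subordinate by (7), and $\omega_z\lesssim1$ on $E_z$. Let $x\in B$ and $z=z_B$. Then (7), Hölder's inequality, (8) and (10) give
$$\begin{aligned}\langle k(W(x),W)f\rangle_{r,B}&\le\omega_z(x)\,\langle k(z,W)\rangle_{c,B}\,\langle f\rangle_{s,B}\\&\lesssim\omega_z(x)\inf_Bg\\&\lesssim\omega_z(x)\,M_r(g\mathbf 1_{E_z})(x).\end{aligned}$$
By (9) and (4), the weights $\omega_z^q$ lie in $A_{q/r}$ uniformly in $z$. The set $Z$ is countable by Lemma 4. So (M) and (10) yield
$$\int(\mathcal Nf)^q\lesssim\sum_z\int M_r(g\mathbf 1_{E_z})^q\,\omega_z^q\lesssim\sum_z\int_{E_z}g^q\omega_z^q\lesssim\int g^q\lesssim\int|f|^q.\qquad\square$$

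**Proof of Theorem B.** Take $r=1$ and $q=p$. Then $M_Wf\le\mathcal N(|f|)$. Lemma 1 covers the Zygmund basis. $\square$

## 4. Proof of Theorem A

Let $D=\dim_{\mathbb R}\mathbb F^d$, and let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb F^d$. Determinants below are those of real-linear maps. For $A\in\mathcal P$, $|e|=1$ and $1\le Q\le\infty$, put
$$J_A(e)=(\det A)^{-1}|A^{-1}e|^{-D},\qquad U_e(A)=|A^{-1}e|^{-1}J_A(e)^{1/Q}.$$
The function $J_A$ is the classical Poisson kernel for the action of the linear group on the sphere.

**Lemma 6.** *For $A,A'\in\mathcal P$ and every seminorm $\rho:\mathbb F^d\to[0,\infty]$,*
$$U_e(A)\le k_{D/Q}(A,A')\,U_e(A'),\tag{11}$$
$$\frac1d\sup_{|\xi|=1}\rho(A\xi)\le\|U_e(A)\rho(e)\|_{L^Q(d\sigma(e))}\le\sup_{|\xi|=1}\rho(A\xi).\tag{12}$$

*Proof.* We have $|A'^{-1}e|\le\|A'^{-1}A\|\,|A^{-1}e|$, and $\|A'^{-1}A\|=\|AA'^{-1}\|$ by taking adjoints. Also $\det A'/\det A\le\|A'A^{-1}\|^D$. These give (11).

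For $\psi\ge0$ on the sphere, compute $\int_{|A^{-1}v|<1}\psi(v/|v|)\,dv$ in two ways: by the substitution $v=A\xi$, and directly in polar coordinates. This gives
$$\int\psi\Big(\frac{A\xi}{|A\xi|}\Big)\,d\sigma(\xi)=\int\psi(e)J_A(e)\,d\sigma(e).$$
Taking $\psi(e)=(\rho(e)/|A^{-1}e|)^Q$ shows that the middle term in (12) equals $\|\rho(A\xi)\|_{L^Q(d\sigma(\xi))}$. This equality also holds for $Q=\infty$, since the change of variables preserves null sets. The upper bound follows.

For a unit vector $\xi$ and any orthonormal basis $(\xi_i)$, we have $\rho(A\xi)\le\sum_{i=1}^d\rho(A\xi_i)$. Averaging over all orthonormal bases gives $\rho(A\xi)\le d\int\rho(A\eta)\,d\sigma(\eta)$. Since $Q\ge1$, the lower bound follows. $\square$

Now let $F,G,W$ be as in Theorem A. We may assume $|WF|\in L^p$. It suffices to prove $\||WG|\|_q\lesssim\|f\|_p$ for every strictly positive $f\in L^p$ with $f\ge|WF|$.

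**Step 1: one majorant for all directions.** By Proposition 5 and (6), there is $h>0$ with
$$h\ge f^{p/q},\qquad\|h\|_q^{q/p}\lesssim\|f\|_p,\qquad\mathcal Nh\lesssim h.$$
Let $u$ be subordinate, so that $1/u(y)\le k(W(x),W(y))/u(x)$. For $x\in B$ we obtain
$$\langle h/u\rangle_{r,B}\le\frac{\mathcal Nh(x)}{u(x)}\lesssim\frac{h(x)}{u(x)}.$$
Thus
$$[u/h]_{\infty,r}\lesssim1\quad\text{uniformly over all subordinate }u.\tag{13}$$

**Step 2: scalar weights at a large exponent.** If $q_0<\infty$, fix a finite $Q>\max(1,q,q_0,D/\varepsilon)$. If $q_0=\infty$, take $Q=\infty$. Put
$$1/P=1/Q+\gamma,\qquad\theta=1-q/Q.$$
Since $D/Q\le\varepsilon$, (11) shows that every weight $u_e(x)=U_e(W(x))$ is subordinate. Define
$$v_e=u_eh^{-\theta}=u_e^{1-\theta}(u_e/h)^\theta.$$
By (9), (13) and (5), we have $[v_e]_{Q,r}\lesssim1$ uniformly in $e$.

Take the constant $C$ in the theorem sufficiently large. Then (2) and Lemma 2, or (2) alone when $q_0=\infty$, give
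$$\|v_eG_e\|_Q\lesssim\|v_eF_e\|_P\qquad(|e|=1).\tag{14}$$

**Step 3: integration over directions.** Take the $L^Q(d\sigma(e))$ norm of (14). On the left, exchange the two norms by Tonelli's theorem. On the right, exchange them by Minkowski's integral inequality, which applies because $P\le Q$. Applying (12) at each point $x$, with $A=W(x)$, we get
$$\big\|h^{-\theta}|WG|\big\|_Q\lesssim\big\|h^{-\theta}|WF|\big\|_P.$$
We have $|WF|\le h^{q/p}$ and $q/p-\theta=q/P$. So the right side is at most $\|h\|_q^{q/P}$.

Finally, $1/q=1/Q+\theta/q$, and Hölder's inequality gives
$$\big\||WG|\big\|_q\le\big\|h^{-\theta}|WG|\big\|_Q\,\|h\|_q^\theta\lesssim\|h\|_q^{q/P+\theta}=\|h\|_q^{q/p}\lesssim\|f\|_p.\qquad\square$$

## 5. Proofs of the corollaries, and examples

**Proof of Corollary 1.** For $f=(f_1,\dots,f_d)\in\mathcal D^d$, put
$$F(x,e)=\Big\|\sum_i\bar e_if_i(x)\Big\|,\qquad G(x,e)=\Big\|\sum_i\bar e_iTf_i(x)\Big\|.$$
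The norms are absolute values or the relevant Banach norms. Since $W$ is self-adjoint,
$$|WF|\approx_d\Big(\sum_i\|(Wf)_i\|^2\Big)^{1/2}=:|Wf|,$$
and likewise $|WG|\approx_d|WTf|$. By linearity, $G_e=\|T(\sum_i\bar e_if_i)\|$ almost everywhere. Apply Theorem A with $r=1$ and $\gamma=0$, using (4). $\square$

**Proof of Corollary 2.** Here $q_0\ge r$, $q>r$, and the $\mathcal A_{p,q}$ characteristic is $K=[W]_{q,r}$. Assume $\|Wf\|_p<\infty$.

We first find a scalar weight $v$ with
$$[v]_{q_0,r}\lesssim1,\qquad\|v|f|\|_{p_0}<\infty.$$
The weight $u_1=\|W^{-1}\|^{-1}$ satisfies $u_1(x)/u_1(y)\le\|W(x)W(y)^{-1}\|$. Hence $[u_1]_{q,r}\le K$, and also $u_1|f|\le|Wf|$. If no such $v$ existed, the pair $(|f|,\infty)$ would satisfy (2) with $d=1$. Theorem A would then force $\|u_1|f|\|_p=\infty$, a contradiction.

Let $\Pi$ be the orthogonal projection onto a unit vector $e$. For a scalar weight $u$ and $\eta>0$, put
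$$W_0=u\Pi+\eta v(I-\Pi).$$
Then $\|W_0(x)^rW_0(y)^{-r}\|=\max\{u(x)/u(y),v(x)/v(y)\}^r$. So the $\mathcal A_{q_0/r}$ characteristic of $W_0^r$ is at most $[u]_{q_0,r}^r+[v]_{q_0,r}^r$, independently of $\eta$. The hypothesis gives
$$\|u\,g\cdot\bar e\|_{q_0}\le\phi\big([u]_{q_0,r}^r+[v]_{q_0,r}^r\big)\big(\|u\,f\cdot\bar e\|_{p_0}+\eta\|v|f|\|_{p_0}\big).$$
Let $\eta\to0$ and apply Theorem A. $\square$

**Proof of Corollary 3.** Let $R_B$ be a reducing matrix of order $p$ for $W$, so that $\langle\|WR_B^{-1}\|\rangle_{p,B}\approx1$. Condition (3) implies that $\sup_B\langle\|R_BW^{-1}\|\rangle_{a,B}<\infty$ for some $a>0$; see [BHYY], or [CYYZ, §2.2]. Hence $[W]_{p,r}<\infty$ for all sufficiently small $r$. Choose such an $r<\min(p,p_0)$, and apply Theorem A with $\gamma=0$, using (4). $\square$

**Multipliers.** Fefferman and Pipher [FP] proved that their Zygmund multipliers are bounded on $L^p(w)$ for $w$ in the Zygmund $A_p$ class. Kurtz [K] proved the corresponding result for Marcinkiewicz multipliers and the basis of all axis-parallel rectangles. By Corollary 1, both theorems hold for all matrix $\mathcal A_p$ weights of the respective basis, $1<p<\infty$.

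**Two-weight commutators.** Let $T$ be a scalar operator as in Corollary 1, and let $U,V\in\mathcal A_p$. Let $\Theta$ be a matrix function. Suppose that (1), with $q=p$ and $r=1$, is finite when its kernel is replaced by $\|V(x)(\Theta(x)-\Theta(y))U(y)^{-1}\|$. Following [IPT], put
$$\Phi=\begin{pmatrix}V&V\Theta\\0&U\end{pmatrix}.$$
The three nonzero blocks of $\Phi(x)\Phi(y)^{-1}$ are controlled by these assumptions, so $(\Phi^*\Phi)^{1/2}\in\mathcal A_p$. Applying Corollary 1 to $(-\Theta f,f)$ gives the Bloom-type estimate
$$\|V[\Theta,T]f\|_p\lesssim\|Uf\|_p\qquad(f,\Theta f\in\mathcal D^d)$$
for every regular basis.

**Area integrals.** Gundy and Wheeden [GW] proved that the area integral and the nontangential maximal function of a harmonic function have equivalent $L^p(w)$ norms for $w\in A_\infty$, provided that the function tends to $0$ as $t\to\infty$. Let $H:\mathbb R^{n+1}_+\to\mathbb F^d$ be harmonic with this normalization. Corollary 3, applied in both directions, gives
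$$\Big\|\sup_{|y-x|<t}|W(x)H(y,t)|\Big\|_{L^p(dx)}\approx\Big\|\Big(\iint_{|y-x|<t}\|W(x)\nabla H(y,t)\|^2\,t^{1-n}\,dy\,dt\Big)^{1/2}\Big\|_{L^p(dx)}$$
for all $0<p<\infty$ and all $W$ satisfying (3).

## 6. The reverse Hölder hypothesis cannot be dropped

**Proposition 7.** *There is a basis satisfying (M) for which Theorem A fails, with $\mathbb F=\mathbb R$, $d=2$, $r=1$ and $p=q=p_0=q_0=2$.*

*Proof.* Let $X=(0,1)^2$, and let $\mathcal B$ consist of the sets $I\times(0,1)$, where $I\subset(0,1)$ is an open interval. Write $\tilde f(x)=\int_0^1|f(x,y)|\,dy$.

Suppose $[w]_{A_t}\le K$ and put $\nu=w^{1-t'}$. Hölder's inequality and Lebesgue differentiation give $1\le\tilde w\,\tilde\nu^{\,t-1}\le K$. The lower bound shows that $\tilde w$ is an ordinary $A_t$ weight on $(0,1)$, with characteristic at most $K$. The function $Mf$ is the one-dimensional maximal function of $\tilde f$. Hence, using the upper bound in the last step,
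$$\int_X(Mf)^tw\lesssim\int_0^1\tilde f^{\,t}\,\tilde w\le K\int_X|f|^tw.$$
This proves (M).

Let $\tau>0$ be small, and put $L=\log(1/\tau)$, $\Sigma=(0,1)\times(0,\tau^2)$ and $\zeta(x)=(\cos x,\sin x)$. Let $W=I$ off $\Sigma$. On $\Sigma$, define $W\zeta=\tau^{-1}\zeta$ and $W\zeta^\perp=\zeta^\perp$. Then $[W]_{2,1}\le\sqrt2$. Put
$$F((x,y),e)=|e|+\tau^{-1}|e\cdot\zeta(x)^\perp|\,\mathbf 1_\Sigma,\qquad G((x,y),e)=L|e|\,\mathbf 1_\Sigma.$$
Direct calculation gives $\||WF|\|_2\le\sqrt5$ and $\||WG|\|_2=L$.

For a unit vector $e$, we have $G_e\le F_e$ unless $x$ lies in
$$Y_e=\{x:|e\cdot\zeta(x)^\perp|<L\tau\},$$
and $|Y_e|\lesssim L\tau$. If $[w]_{A_2}\le K$, the one-dimensional $A_\infty$ property of $\tilde w$ gives
$$\int G_e^2w\le\int F_e^2w+L^2\tilde w(Y_e)\le\int F_e^2w+C_KL^2(L\tau)^{\delta_K}w(X).$$
Since $F_e\ge1$, this is at most $2\int F_e^2w$ once $\tau$ is small in terms of $K$. So for any proposed constant $C$, the pair $(\sqrt2F,G)$ satisfies (2) for all small $\tau$. It violates the conclusion as $\tau\to0$. $\square$

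This example does not decide whether Theorem B or Corollary 1 holds under (M) alone. I have also not optimized the dependence on $[W]$. Some loss relative to the scalar bound is unavoidable, already for the Hilbert transform [DPTV].
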